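\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DontPrintSemicolon

\title{A $2$-Approximation for Leaf Deletion in the Maximum Compatible Tree
and Maximum Agreement Subtree Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of leaves is \emph{compatible} for a collection of phylogenetic trees
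if the trees restricted to it have a common refinement. It is an
\emph{agreement set} if these restrictions are identical. The complement
versions of \textsc{Maximum Compatible Tree} (\textsc{CMCT}) and
\textsc{Maximum Agreement Subtree} (\textsc{CMAST}) ask for the cheapest
deletion of leaves that produces such a set. For more than twenty years, the
best approximation factor known for either problem has been $3$. We obtain
factor $2$ for both, with leaf weights, for any number of rooted or unrooted
trees of arbitrary degree.

The main result is a deterministic polynomial-time $2$-approximation for
weighted \textsc{CMCT}. It also applies to deleting elements so that a set
family becomes laminar, and to deleting species so that binary characters
admit a perfect phylogeny.

The second result is a reduction from weighted \textsc{CMAST} to weighted
\textsc{Vertex Cover} that preserves the approximation factor exactly. It
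gives a combinatorial $2$-approximation. Both algorithms build on the
composition principle of Modak [arXiv'26] for directed feedback vertex sets,
which we extend from solutions to valid inequalities.

No smaller constant is achievable for either problem unless
\textsc{Vertex Cover} can be approximated within a constant below $2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $T_1,\ldots,T_k$ be phylogenetic trees on a common set $V$ of $n$ leaves.
A set $S\subseteq V$ is an \emph{agreement set} if the restrictions
$T_1|S,\ldots,T_k|S$ are the same tree. It is \emph{compatible} if one tree
on $S$ refines all of them. Given weights $w:V\to\mathbb Q_{\ge0}$, the
problems \textsc{CMAST} and \textsc{CMCT} ask for a set $X$ of minimum weight
such that $V\setminus X$ is an agreement set or a compatible set,
respectively. Thus $X$ is a cheapest set of species that accounts for all
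conflicts between the trees.

On rooted trees, every conflict is witnessed by three leaves, so both
problems are special cases of $3$-\textsc{Hitting Set}. Two other
well-studied special cases admit factor $2$: feedback vertex set in
tournaments~\cite{LMMPPS21,MS26} and cluster vertex deletion~\cite{ADFH23}.
Fan~\cite{Fan26} recently used the latter to go below factor $3$ for deleting
points of a metric to obtain an ultrametric. For \textsc{CMCT} and
\textsc{CMAST}, we know of no earlier algorithm with a constant factor below
$3$, while the lower bound inherited from \textsc{Vertex Cover} is $2$.

\paragraph{Maximum compatible tree.}
Compatibility is the appropriate notion when a node of high degree expresses
uncertainty about the order of branching. Hamel and Steel~\cite{HS96} proved
that finding a largest compatible set is NP-hard, and Hein, Jiang, Wang, and
Zhang~\cite{HJWZ96} proved hardness for two trees. Ganapathy and
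Warnow~\cite{GW02} gave a $3$-approximation for \textsc{CMCT} in 2002. Berry,
Guillemot, Nicolas, and Paul~\cite{BGNP05,BGNP09} reduced the running time
for this factor to $\mathcal O(n^2+kn)$. The special case of rooted trees
whose nontrivial clusters all have two leaves is $3$-path vertex cover, for
which Tu and Zhou~\cite{TZ11} obtained factor $2$.

\paragraph{Maximum agreement subtree.}
Agreement subtrees go back to Finden and Gordon~\cite{FG85}. A largest one
can be found in polynomial time for two trees~\cite{SW93}, and for any number
of trees if one of them has bounded degree~\cite{AK97,FPT95,Bry97}. Amir and
Keselman~\cite{AK97} proved NP-hardness for three trees and gave a
$4$-approximation for \textsc{CMAST}. Berry et al.~\cite{BGNP05,BGNP09}
achieve factor $3$ in linear time. The maximization versions of both problems
are much harder to approximate; see~\cite{GNBP09}.

\subsection*{Our Results}

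We close the gap between $2$ and $3$ for both problems.

\medskip
\noindent\textbf{1. A tight $2$-approximation for compatibility.}
We phrase the main result for set families. Write $\cC|S$ for the family of
nonempty intersections of $S$ with members of $\cC$.

\begin{restatable}{thm}{mctapprox}
\label{thm:mct}
Given a finite set $V$, a list $\cC$ of subsets of $V$, and weights
$w:V\to\mathbb Q_{\ge0}$, one can compute in deterministic polynomial time a
set $X\subseteq V$ such that $\cC|(V\setminus X)$ is laminar and $w(X)$ is at
most twice the minimum weight of such a set. Consequently, weighted
\textsc{CMCT} has a deterministic polynomial-time $2$-approximation for any
number of rooted or unrooted trees of arbitrary degree.
\end{restatable}

\noindent\textbf{2. A tight $2$-approximation for agreement.}
For \textsc{CMAST}, any approximation algorithm for weighted
\textsc{Vertex Cover} can be used without loss. Arithmetic operations on
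weights are counted at unit cost in the next statement.

\begin{restatable}{thm}{mastapprox}
\label{thm:mast}
Let $\rho\ge1$, and suppose that weighted \textsc{Vertex Cover} on graphs
with at most $n$ vertices has a $\rho$-approximation running in time $f(n)$.
Then weighted \textsc{CMAST} on $k$ rooted trees with $n$ leaves has a
$\rho$-approximation running in time $\mathcal O(kn^4+n^2f(n))$. For unrooted
trees the time grows by a factor $n$. In particular, there is a deterministic
$2$-approximation running in time $\mathcal O(kn^4)$ for rooted trees and
$\mathcal O(kn^5)$ for unrooted trees.
\end{restatable}

Even without weights, a $(2-\varepsilon)$-approximation for any of these
problems would give one for \textsc{Vertex Cover}
(Appendix~\ref{app:hard}). That is NP-hard under the Unique Games
Conjecture~\cite{KR08}, and a recent preprint~\cite{OAI26} proves
NP-hardness without the conjecture.

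Our starting point is Modak's work on feedback vertex sets in locally
semicomplete and quasi-transitive digraphs~\cite{Mod26}. There, each module
of a digraph is solved first and then replaced by one vertex that carries the
weight kept in the module. The approximation factors of the modules and of
the quotient combine by taking their maximum, so nothing is lost in a deep
recursion. Theorem~\ref{thm:mast} applies this principle inside the exact
dynamic program of~\cite{FPT95,Bry97}. Theorem~\ref{thm:mct} needs a version
of the principle for valid inequalities, together with a new inequality for
laminar families (Lemma~\ref{lem:neighborhood}). The form of that inequality
is modeled on the ``centrally $2$-good'' cost functions used for cluster
vertex deletion~\cite{FJS20,ADFH23}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:toolkit}
contains the general tools, and Section~\ref{sec:overview} explains how they
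fit together. Theorem~\ref{thm:mct} is proved in Section~\ref{sec:mct} and
Theorem~\ref{thm:mast} in Section~\ref{sec:mast}.

\section{Preliminaries}
\label{sec:prelim}

For a function $w$ and a set $S$, put $w(S)=\sum_{v\in S}w(v)$. The unit
vector of coordinate $v$ is $e_v$, and $\mathbf 1$ is the all-ones vector.
The closed neighborhood of a vertex $A$ in a graph $Q$ is $N_Q[A]$. A set
\emph{meets} another if they intersect, and \emph{misses} it otherwise.

A family of sets is \emph{laminar} if any two of its members are disjoint or
nested. Thus $\cC|S$ is laminar if and only if there are no $C,C'\in\cC$ such
that $S$ meets each of $C\setminus C'$, $C\cap C'$, and $C'\setminus C$.

\paragraph{Deletion instances.}
A \emph{deletion instance} $(V,\cF,w)$ consists of a set $V$ of $n$ elements,
weights $w:V\to\mathbb Q_{\ge0}$, and an implicitly given family $\cF$ of
\emph{feasible} subsets of $V$. The family contains all singletons and is
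closed under taking subsets. A \emph{solution} is a set $X\subseteq V$ with
$V\setminus X\in\cF$, and $\OPT$ is the minimum weight of a solution.

\medskip
We use the standard descriptions of trees by clusters and splits~\cite{SS03}.

\begin{definition}[Rooted trees]
A \emph{rooted tree} on $V$ has leaf set $V$, and each of its internal nodes
has at least two children. The set of leaves below a node is a
\emph{cluster}. We identify the tree with its family $\cH$ of clusters. The
restriction of the tree to $S$ is $\cH|S$, and $\cH'$ \emph{refines} $\cH$ if
$\cH\subseteq\cH'$.
\end{definition}

The families that arise are exactly the laminar families of nonempty subsets
of $V$ that contain $V$ and all singletons. The \emph{children} of a cluster
$L$ with $|L|\ge2$ are the maximal clusters properly contained in $L$; they
partition $L$. For rooted trees $\cH_1,\ldots,\cH_k$, a set $S$ is an
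agreement set if and only if $\cH_1|S=\cdots=\cH_k|S$. It is compatible if
and only if $(\cH_1\cup\cdots\cup\cH_k)|S$ is laminar.

\begin{definition}[Unrooted trees]
An \emph{unrooted tree} on $V$ has leaf set $V$ and no vertex of degree two.
Every edge defines a bipartition of $V$, called a \emph{split}, and the
splits determine the tree. The splits of the restriction $T|S$ are the pairs
$\{A\cap S,B\cap S\}$ with both sides nonempty, where $\{A,B\}$ is a split of
$T$. A tree \emph{refines} $T$ if it has every split of $T$.
\end{definition}

The empty set counts as both an agreement set and a compatible set. Hence all
our problems are deletion instances.

We need the following form of the central-cut ellipsoid method.

\begin{theorem}[{\cite[Theorem~3.2.1]{GLS88}}]
\label{thm:ellipsoid}
There is a deterministic algorithm that, given $n\ge2$ and a rational
$\nu>0$, adaptively queries a finite sequence of points of $\mathbb Q^n$ and
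has the following property. Let $P\subseteq[0,1]^n$ be closed and convex, and
suppose that every query $x$ is answered by a rational halfspace that
contains $P$ but not $x$. Then $\operatorname{vol}(P)<\nu$. The running time
is polynomial in $n$, the encoding length of $\nu$, and the largest encoding
length of an answer.
\end{theorem}

\section{Structural and Approximation Toolkit}
\label{sec:toolkit}

We first reduce unrooted trees to rooted trees. The remaining tools apply to
arbitrary deletion instances.

\subsection{Rooting at a Pivot}

Trying every element as a pivot outside the optimum is used
in~\cite{Mod26}. For trees, the resulting reduction is known~\cite{BGNP05};
we include the proof to cover weights.

\begin{lemma}
\label{lem:pivot}
For weighted \textsc{CMAST} or \textsc{CMCT} on unrooted trees with $n\ge2$
leaves, a $\rho$-approximate solution can be obtained from $\rho$-approximate
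solutions of $n$ rooted instances, each with $n-1$ leaves and the same number
of trees.
\end{lemma}

\begin{proof}
For a leaf $p$ of an unrooted tree $T$, let $T^p$ be obtained by deleting $p$
and rooting at its neighbor. The clusters of $T^p$ are the sides of the
splits of $T$ that avoid $p$. The map $T\mapsto T^p$ is a bijection from
unrooted trees on $V$ to rooted trees on $V\setminus\{p\}$, and it preserves
refinement in both directions. Moreover,
$(T|(S\cup\{p\}))^p=T^p|S$ for every nonempty $S\subseteq V\setminus\{p\}$.
The solutions for $T_1^p,\ldots,T_k^p$ are therefore exactly the solutions
for $T_1,\ldots,T_k$ that avoid $p$.

Since singletons are feasible, some optimum solution avoids some leaf. It
suffices to try every $p$ and keep a solution of least weight.
\end{proof}

\subsection{Composing Solutions}

The next lemma is the cost calculation of~\cite[Lemma~3.4]{Mod26}, stated
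without reference to digraphs. Here $K_B$ is the set kept inside a part $B$,
and $S$ is the set kept by a solution against which we compare.

\begin{lemma}
\label{lem:compose-solutions}
Let $\cP$ be a partition of a set $U$ with nonnegative weights $w$, let
$S\subseteq U$, and let $\rho\ge1$. For each $B\in\cP$, let $K_B\subseteq B$
satisfy $w(B\setminus K_B)\le\rho\,w(B\setminus S)$, and put
$\Delta(B)=w(K_B)$. Let $Y^\star$ be the set of parts that miss $S$. If
$Y\subseteq\cP$ satisfies $\Delta(Y)\le\rho\,\Delta(Y^\star)$, then
$K=\bigcup_{B\notin Y}K_B$ satisfies
$w(U\setminus K)\le\rho\,w(U\setminus S)$.
\end{lemma}

\begin{proof}
Write $\kappa_B=w(B\setminus K_B)$. Then
\[
w(U\setminus K)=\sum_{B\in\cP}\kappa_B+\Delta(Y)
\le\sum_{B\notin Y^\star}\kappa_B
+\sum_{B\in Y^\star}\bigl(\kappa_B+\rho\,\Delta(B)\bigr).
\]
A term of the first sum on the right is at most $\rho\,w(B\setminus S)$ by
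assumption. A term of the second is at most
$\rho\,w(B)=\rho\,w(B\setminus S)$. Adding over all parts proves the lemma.
\end{proof}

\subsection{Composing Inequalities}

Fix a deletion instance. For $A,S\subseteq V$, define
\[
\sigma_A(S)=
\begin{cases}
+1&\text{if $S$ meets $A$,}\\
-1&\text{otherwise,}
\end{cases}
\]
and abbreviate $\sigma_{\{v\}}$ to $\sigma_v$. These signs are suited to
factor $2$, because $w(V\setminus K)\le2w(V\setminus S)$ is equivalent to
$w(K)\ge\sum_v w(v)\sigma_v(S)$.

\begin{definition}[Certificate]
A \emph{certificate} for a nonempty set $U\subseteq V$ is a vector
$c\in\mathbb Z_{\ge0}^V$, zero outside $U$, such that
\[
\sum_{v\in V}c_v\,\sigma_v(S)\le\sigma_U(S)
\qquad\text{for every feasible }S\subseteq V.
\]
\end{definition}

For example, $e_v$ is a certificate for $\{v\}$. If $x$ is the incidence
vector of the solution $V\setminus S$, then $\sigma_v(S)=1-2x_v$. Hence every
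certificate $c$ gives an inequality
\begin{equation}
\label{eq:valid}
c\cdot(\mathbf 1-2x)\le1
\end{equation}
that holds for the incidence vectors of all solutions. The right-hand side
$\sigma_U(S)$ in the definition lets a whole set play the role of a single
element in a larger inequality.

\begin{lemma}
\label{lem:compose-certificates}
Let $\cP$ be a partition of $U$, and let $c^B$ be a certificate for each
$B\in\cP$. Suppose that $\gamma\in\mathbb Z_{\ge0}^{\cP}$ satisfies
$\sum_{B}\gamma_B\,\sigma_B(S)\le\sigma_U(S)$ for every feasible $S$. Then
$c=\sum_B\gamma_B\,c^B$ is a certificate for $U$.
\end{lemma}

\begin{proof}
The vector $c$ is nonnegative, integral, and zero outside $U$. For feasible
$S$,
\[
\sum_v c_v\,\sigma_v(S)=\sum_B\gamma_B\sum_v c^B_v\,\sigma_v(S)
\le\sum_B\gamma_B\,\sigma_B(S)\le\sigma_U(S).\qedhere
\]
\end{proof}

\subsection{Greedy Independent Sets}

The \emph{greedy independent set} of a graph with vertex weights $\Delta$ is
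built by scanning the vertices in nonincreasing order of weight and selecting
each vertex that has no selected neighbor. We use the usual charging bound.

\begin{lemma}
\label{lem:greedy}
Let $Q$ be a graph, let $\Delta,\lambda:V(Q)\to\mathbb Q_{\ge0}$, and let $I$
be the greedy independent set of $(Q,\Delta)$. Then
\[
\sum_{B\in V(Q)}\lambda(B)\Delta(B)
\le\Delta(I)\cdot\max_{A\in V(Q)}\lambda(N_Q[A]).
\]
\end{lemma}

\begin{proof}
Every vertex $B$ belongs to $N_Q[A]$ for some $A\in I$ with
$\Delta(A)\ge\Delta(B)$. The left-hand side is therefore at most
$\sum_{A\in I}\Delta(A)\,\lambda(N_Q[A])$.
\end{proof}

\subsection{Rounding or Separating}

We apply the round-or-cut method of Carr, Fleischer, Leung, and
Phillips~\cite{CFLP00} to the inequalities~\eqref{eq:valid}.

\begin{lemma}
\label{lem:round-or-cut}
Suppose that a class of deletion instances admits a deterministic
polynomial-time routine that, given an instance and a rational
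$x\in[0,1]^V$, returns one of the following:
\begin{enumerate}[label=(\alph*)]
\item a solution $X$ with $w(X)\le2\,w\cdot x$;
\item a certificate $c$ with $c\cdot(\mathbf 1-2x)>1$, whose encoding length
is polynomial in $n$.
\end{enumerate}
Then the class has a deterministic polynomial-time $2$-approximation.
\end{lemma}

\begin{proof}
Scale the weights to integers and put $\Omega=w(V)$. We may assume $n\ge2$
and $\Omega\ge1$. Let $P$ be the convex hull of the incidence vectors of all
solutions. It contains $\mathbf 1$ and every $\mathbf 1-e_v$, so
$\operatorname{vol}(P)\ge1/n!$. For an integer $0\le\tau\le\Omega$, put
\[
P_\tau=\{x\in P: w\cdot x\le\tau+\tfrac14\},
\qquad \nu=\frac{1}{(4\Omega)^n\,n!}.
\]
If $\OPT\le\tau$ and $x^\star$ is the incidence vector of an optimum
solution, then $P_\tau$ contains $x^\star+(P-x^\star)/(4\Omega)$. In that
case $\operatorname{vol}(P_\tau)\ge\nu$.

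To test $\tau$, run the algorithm of Theorem~\ref{thm:ellipsoid}. If a query
$x$ violates $x\in[0,1]^V$ or $w\cdot x\le\tau+\frac14$, answer with the
violated constraint. Otherwise call the routine on $x$. In case~(b), answer
with~\eqref{eq:valid}, which holds on $P$. In case~(a), stop: we have
$w(X)\le2\tau+\frac12$, and so $w(X)\le2\tau$ by integrality. If case~(a)
never occurs, then $\operatorname{vol}(P_\tau)<\nu$. Thus, in polynomial
time, the test either finds a solution of weight at most $2\tau$ or proves
$\OPT>\tau$.

Now maintain integers $\ell<u$ with $\OPT>\ell$, together with a solution of
weight at most $2u$. Start with $\ell=-1$, $u=\Omega$, and the solution $V$.
Testing $\tau=\lfloor(\ell+u)/2\rfloor$ lets us replace $\ell$ or $u$ by
$\tau$. After $\mathcal O(\log(2\Omega))$ tests we have $u=\ell+1\le\OPT$,
and the stored solution has weight at most $2\OPT$.
\end{proof}

\section{Technical Overview}
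\label{sec:overview}

By Lemma~\ref{lem:pivot}, we may work with rooted trees. Both algorithms
partition a set of leaves according to the top level of the trees and solve
each part recursively. Two parts are adjacent in a \emph{quotient graph} if
some proper cluster contains both. The recursive answers in pairwise
nonadjacent parts can always be united. The two problems differ in how this
union is compared with an optimum.

\paragraph{Agreement sets.}
Once we guess the root of an optimum agreement subtree, the parts that it
meets are independent in the quotient. The parts that it misses therefore
form a vertex cover. We weight each part by the amount kept inside it,
approximate the vertex cover, and apply Lemma~\ref{lem:compose-solutions}.
A root is determined by two leaves, so there are only $\mathcal O(n^2)$
subproblems.

\paragraph{Compatible sets.}
A compatible set may meet many adjacent parts. Its feasibility also depends
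on which leaves it keeps inside them, so the problem does not reduce to a
problem on the quotient. Moreover, deleting one leaf can change the whole
partition. We therefore start from a fractional point $x$, discard all leaves
with $x_v\ge\frac12$, and only then decompose. The remaining task is to keep
weight at least $\sum_v(1-2x_v)w(v)$.

\paragraph{The neighborhood inequality.}
At each level we keep a greedy independent set of parts. By
Lemma~\ref{lem:greedy}, its quality is controlled by one closed neighborhood
in the quotient. The structural step shows that every closed neighborhood
supports a valid inequality in which each of its parts has coefficient at
least one (Lemma~\ref{lem:neighborhood}). Lemma~\ref{lem:compose-certificates}
combines these inequalities across all levels into a single certificate. If
$x$ satisfies the resulting inequality, the kept set is heavy enough.
Otherwise we have separated $x$ from the solutions, and
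Lemma~\ref{lem:round-or-cut} applies.

\section{A \texorpdfstring{$2$}{2}-Approximation for CMCT}
\label{sec:mct}

Fix a family $\cC$ of subsets of $V$, and call $S\subseteq V$ feasible if
$\cC|S$ is laminar. Adding singletons to $\cC$ does not affect feasibility,
so we assume that $\cC$ contains all of them.

\subsection{Blocks, Atoms, and the Quotient}

\begin{definition}[Quotient]
\label{def:quotient}
Let $U\subseteq V$ with $|U|\ge2$. The \emph{blocks} of $U$ are the
inclusion-maximal members of $(\cC|U)\setminus\{U\}$. Two elements of $U$ are
equivalent if they lie in the same blocks. The equivalence classes are the
\emph{atoms} of $U$, and $\cP_U$ is the set of atoms. The \emph{quotient}
$Q_U$ is the graph on $\cP_U$ in which two distinct atoms are adjacent if
some block contains both.
\end{definition}

The blocks cover $U$, and each block is a union of atoms. There are at least
two atoms, since a block is a nonempty proper subset of $U$. Each block is
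the intersection of $U$ with a member of $\cC$. Hence, for any blocks $M$ and
$M'$,
\begin{equation}
\label{eq:three}
\text{no feasible set meets all of }\ M\setminus M',\quad M\cap M',\quad
M'\setminus M.
\end{equation}

\begin{lemma}
\label{lem:glue}
Let $I$ be an independent set of $Q_U$, and let $K_B\subseteq B$ be feasible
for every $B\in I$. Then $K=\bigcup_{B\in I}K_B$ is feasible.
\end{lemma}

\begin{proof}
Let $C\in\cC$ with $\emptyset\ne C\cap K\ne K$. Then $C\cap U$ is a nonempty
proper subset of $U$, so it lies in a block. This block meets at most one
atom of $I$. Therefore $C\cap K=C\cap K_B$ for some $B\in I$. Two such sets
are disjoint if they belong to different atoms. If they belong to the same
atom $B$, they are disjoint or nested because $K_B$ is feasible. The only
other possible member of $\cC|K$ is $K$ itself.
\end{proof}

\subsection{Inequalities on the Quotient}

Throughout this subsection, $U$ is fixed and sums over $B$ range over
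$\cP_U$.

\subsubsection{Atoms in a Single Block}

The first inequality repeatedly splits a set of atoms, using one witness
outside the block for each split. Fiorini, Joret, and Schaudt~\cite{FJS20}
use distinguishing vertices in a similar way for cliques in twin-free graphs.

\begin{lemma}
\label{lem:block}
Let $W$ be a union of $q\ge1$ atoms that is contained in a block. In
polynomial time one can compute $\beta^W\in\mathbb Z_{\ge0}^{\cP_U}$ such
that $\beta^W_B\ge1$ for every atom $B\subseteq W$, the entries of $\beta^W$
sum to $2q-1$, and
\[
\sum_B\beta^W_B\,\sigma_B(S)\le\sigma_W(S)
\qquad\text{for every feasible }S.
\]
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=1$, take $\beta^W=e_W$. Let $q\ge2$, and let
$M$ be a block containing $W$. By the definition of atoms, there is a block
$M'$ for which both $W_1=W\cap M'$ and $W_2=W\setminus M'$ are nonempty.
Since $M'\ne M$ and blocks are maximal, $M'\setminus M$ is nonempty. Choose
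an atom $Z\subseteq M'\setminus M$.

We claim that every feasible $S$ satisfies
\begin{equation}
\label{eq:split}
\sigma_{W_1}(S)+\sigma_{W_2}(S)+\sigma_Z(S)\le\sigma_W(S).
\end{equation}
We have $W_1\subseteq M\cap M'$ and $W_2\subseteq M\setminus M'$.
By~\eqref{eq:three}, one of the three terms on the left is $-1$, so their sum
is at most $1$. If $S$ misses $W$, the first two terms are $-1$ and the sum
is at most $-1$. This proves~\eqref{eq:split}.

Put $\beta^W=\beta^{W_1}+\beta^{W_2}+e_Z$. The inequality follows from the
induction hypothesis and~\eqref{eq:split}. Every atom in $W$ has coefficient
at least one, and the entries sum to $(2q-2)+1$. The construction performs
$q-1$ splits in total.
\end{proof}

\subsubsection{Atoms in a Closed Neighborhood}

A closed neighborhood is a union of blocks through a common atom. We group
its atoms by a minimal subfamily of these blocks, prove an inequality for the
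groups, and then apply Lemma~\ref{lem:block} inside each group.

\begin{lemma}
\label{lem:neighborhood}
For every atom $A\in\cP_U$, one can compute in polynomial time a vector
$\gamma\in\mathbb Z_{\ge0}^{\cP_U}$ such that $\gamma_B\ge1$ for every
$B\in N_{Q_U}[A]$, the entries of $\gamma$ sum to at most $2n^2$, and
\[
\sum_B\gamma_B\,\sigma_B(S)\le\sigma_U(S)
\qquad\text{for every feasible }S.
\]
\end{lemma}

\begin{proof}
Let $N$ be the union of the blocks containing $A$. Equivalently, $N$ is the
union of the atoms in $N_{Q_U}[A]$. Among the blocks containing $A$, choose
an inclusion-minimal subfamily $M_1,\ldots,M_t$ with union $N$. For $v\in N$,
put $J(v)=\{j:v\in M_j\}$.

Partition $N$ into \emph{regions} according to the value of $J(v)$, and let
$r$ be the number of regions. Each region is a union of atoms and lies in a
block. The set $R_0=M_1\cap\cdots\cap M_t$ contains $A$, so it is a region.
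By minimality, for every $j$ there is a region on which $J(v)=\{j\}$. We call
these $t$ regions \emph{private}. In particular, $t\le r\le n$.

Let $S$ be feasible, and let $h$ be the number of regions that it meets. We
prove two bounds on $h$. The first is
\begin{equation}
\label{eq:count1}
h\le t.
\end{equation}
For $v\in S\cap N$, the sets $M_j\cap S$ with $j\in J(v)$ all contain $v$.
By~\eqref{eq:three}, they form a chain. Let $j(v)$ be the index of a smallest
one. Then
\[
J(v)=\{j:M_j\cap S\supseteq M_{j(v)}\cap S\}.
\]
Thus $j(v)\in\{1,\ldots,t\}$ determines the region of $v$, which
proves~\eqref{eq:count1}. The second bound is
\begin{equation}
\label{eq:count2}
h\le r-t+1\qquad\text{if $S$ meets $R_0$.}
\end{equation}
Indeed, for $i\ne j$, the private regions of $M_i$ and $M_j$ lie in
$M_i\setminus M_j$ and $M_j\setminus M_i$, respectively, while
$R_0\subseteq M_i\cap M_j$. By~\eqref{eq:three}, a feasible set that meets
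$R_0$ misses at least $t-1$ private regions.

Put $s=\max\{0,\,2t-r-1\}$. We claim that
\begin{equation}
\label{eq:regions}
\sum_{\text{regions }R}\sigma_R(S)+s\,\sigma_{R_0}(S)\le\sigma_U(S).
\end{equation}
The left-hand side equals $2h-r+s\,\sigma_{R_0}(S)$. If $S$ misses $U$, this
is $-r-s\le-1$. It remains to show that it never exceeds $1$. There are three
cases.
\begin{itemize}
\item If $s=0$, then $2t-r\le1$, and~\eqref{eq:count1} gives $2h-r\le1$.
\item If $s>0$ and $S$ misses $R_0$, then~\eqref{eq:count1} gives
$2h-r-s\le2t-r-(2t-r-1)=1$.
\item If $s>0$ and $S$ meets $R_0$, then~\eqref{eq:count2} gives
$2h-r+s\le2(r-t+1)-r+(2t-r-1)=1$.
\end{itemize}
This proves~\eqref{eq:regions}.

Finally, apply Lemma~\ref{lem:block} to every region and put
\[
\gamma=\sum_{\text{regions }R}\beta^R+s\,\beta^{R_0}.
\]
The required inequality follows from that lemma and~\eqref{eq:regions}. Every
atom of $N_{Q_U}[A]$ lies in a region, so its coefficient is at least one.
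Since $r\ge t$, we have $s\le t-1\le n-1$. The entries of $\gamma$ therefore
sum to at most $2n+2ns\le2n^2$.
\end{proof}

\subsection{The Full Algorithm}

\subsubsection{The Recursive Routine and Its Analysis}

The routine receives positive numbers $\mu_v$, which will be $1-2x_v$. It
builds a feasible set and a certificate together.

\begin{algorithm}[!htbp]
\caption{\textsc{Compose}$(U,\mu)$}
\label{alg:compose}
\KwIn{A nonempty set $U\subseteq V$ and $\mu\in\mathbb Q^V$ with $\mu_v>0$
for all $v\in U$}
\KwOut{A feasible set $K\subseteq U$ and a certificate $c$ for $U$}
\lIf{$U=\{v\}$}{\Return{$(\{v\},e_v)$}}
Compute $\cP_U$ and $Q_U$ as in Definition~\ref{def:quotient}\;
\ForEach{$B\in\cP_U$}{
  $(K_B,c^B)\gets\textsc{Compose}(B,\mu)$\;
  $\Delta(B)\gets w(K_B)$; $\lambda(B)\gets c^B\cdot\mu$\;
}
$I\gets$ the greedy independent set of $(Q_U,\Delta)$\;
Choose an atom $A$ that maximizes $\lambda(N_{Q_U}[A])$\;
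$\gamma\gets$ the vector given by Lemma~\ref{lem:neighborhood} for $A$\;
\Return{$\bigl(\bigcup_{B\in I}K_B,\ \sum_{B\in\cP_U}\gamma_B\,c^B\bigr)$}\;
\end{algorithm}

\begin{lemma}
\label{lem:compose}
Algorithm~\ref{alg:compose} runs in polynomial time. It returns a feasible
set $K\subseteq U$ and a certificate $c$ for $U$ such that
$\sum_v c_v\le(2n^2)^{|U|-1}$ and
\begin{equation}
\label{eq:invariant}
\sum_{v\in U}\mu_v\,w(v)\le(c\cdot\mu)\,w(K).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|U|$. If $|U|=1$, all assertions are immediate,
and~\eqref{eq:invariant} holds with equality. Otherwise every atom is a
proper subset of $U$, so the induction hypothesis applies to it. The set $K$
is feasible by Lemma~\ref{lem:glue}. The vector $c$ is a certificate for $U$
by Lemmas~\ref{lem:neighborhood} and~\ref{lem:compose-certificates}. Its
entries sum to at most $2n^2\cdot(2n^2)^{|U|-2}$.

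Each $c^B$ is nonnegative and zero outside $B$, and $\mu$ is positive on $B$.
Hence $\lambda(B)\ge0$. Since $\gamma$ is nonnegative and is at least one on
$N_{Q_U}[A]$,
\[
c\cdot\mu=\sum_B\gamma_B\,\lambda(B)\ge\lambda(N_{Q_U}[A]).
\]
The induction hypothesis, Lemma~\ref{lem:greedy}, and the choice of $A$ now
give
\[
\sum_{v\in U}\mu_v\,w(v)
\le\sum_B\lambda(B)\Delta(B)
\le\lambda(N_{Q_U}[A])\,\Delta(I)
\le(c\cdot\mu)\,w(K).
\]

Each call on a nonsingleton set partitions it into at least two atoms, so
there are at most $2|U|-1$ calls. Every certificate entry has
$\mathcal O(n\log(2n))$ bits, and each call does polynomial work.
\end{proof}

\subsubsection{Correctness, Approximation Guarantee, and Running Time}

\mctapprox*

\begin{proof}
We construct the routine required by Lemma~\ref{lem:round-or-cut}. Given a
rational $x\in[0,1]^V$, put $\mu=\mathbf 1-2x$ and $U=\{v:\mu_v>0\}$. If $U$
is empty, then $w(V)\le2\,w\cdot x$ and we return the solution $V$. Otherwise
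compute $(K,c)=\textsc{Compose}(U,\mu)$.

If $c\cdot\mu>1$, return $c$. By Lemma~\ref{lem:compose}, it is a certificate
of polynomial encoding length.

If $c\cdot\mu\le1$, return the solution $X=V\setminus K$. Since $\mu_v\le0$
outside $U$, inequality~\eqref{eq:invariant} gives
\[
w(K)\ge\sum_{v\in U}\mu_v\,w(v)\ge\sum_{v\in V}\mu_v\,w(v)
=w(V)-2\,w\cdot x.
\]
Thus $w(X)\le2\,w\cdot x$. The routine runs in polynomial time, so
Lemma~\ref{lem:round-or-cut} proves the first assertion.

For rooted \textsc{CMCT}, take $\cC=\cH_1\cup\cdots\cup\cH_k$, which has
fewer than $2kn$ members. The unrooted case follows from
Lemma~\ref{lem:pivot}.
\end{proof}

The theorem also covers character data. Consider a binary matrix whose rows
are species and whose columns are characters. It admits a \emph{perfect
phylogeny} if and only if no two columns contain all four patterns
$00,01,10,11$. It admits one with an all-zero ancestor if and only if no two
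columns contain all of $01,10,11$~\cite{Gus91,SS03}.

\begin{corollary}
\label{cor:pp}
Deleting a minimum-weight set of rows from a binary matrix so that it admits
a perfect phylogeny has a deterministic polynomial-time $2$-approximation,
whether or not the ancestor is required to be all-zero.
\end{corollary}

\begin{proof}
For an all-zero ancestor, apply Theorem~\ref{thm:mct} to the supports of the
columns. Otherwise try every row $p$ as a pivot to be kept. Complement the
columns in which $p$ has a $1$; this does not affect the four-pattern
condition. Row $p$ now supplies the pattern $00$ for every pair of columns.
Hence the solutions avoiding $p$ are exactly the solutions of the all-zero
version on the other rows. Some optimum avoids some row, so the best of the
resulting solutions is a $2$-approximation.
\end{proof}

\section{A Combinatorial \texorpdfstring{$2$}{2}-Approximation for CMAST}
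\label{sec:mast}

Fix rooted trees $\cH_1,\ldots,\cH_k$ on $V$. A set is \emph{closed} if it is
a nonempty intersection $C_1\cap\cdots\cap C_k$ with $C_i\in\cH_i$ for all
$i$. In particular, $V$ is closed. For leaves $a$ and $b$, possibly equal,
let $L_i(a,b)$ be the smallest cluster of $\cH_i$ containing both, and put
\[
U_{ab}=L_1(a,b)\cap\cdots\cap L_k(a,b).
\]
Every closed set that contains $a$ and $b$ contains $U_{ab}$.

For $a\ne b$, let $\cP_{ab}$ consist of the nonempty sets
$C_1\cap\cdots\cap C_k$ in which each $C_i$ is a child of $L_i(a,b)$. These
\emph{parts} are closed and partition $U_{ab}$. The leaves $a$ and $b$ lie in
different parts. Let $G_{ab}$ be the graph on $\cP_{ab}$ in which two
distinct parts are adjacent if, for some $i$, they lie in the same child of
$L_i(a,b)$.

\subsection{The Algorithm}

We store a set $K_{ab}\subseteq U_{ab}$ for every pair of leaves. For a
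closed set $B$, let $K(B)$ be a set of maximum weight among the sets $K_{ab}$
with $a,b\in B$, where $a=b$ is allowed. Then $K(B)\subseteq B$.

\begin{algorithm}[!htbp]
\caption{\textsc{Agreement}$(\cH_1,\ldots,\cH_k,w)$}
\label{alg:mast}
\KwIn{Rooted trees $\cH_1,\ldots,\cH_k$ on $V$ and weights $w\ge0$}
\KwOut{A set of leaves whose complement is an agreement set}
\lForEach{$a\in V$}{$K_{aa}\gets\{a\}$}
\ForEach{pair $a\ne b$, in nondecreasing order of $|U_{ab}|$}{
  Construct $G_{ab}$, and set $\Delta(B)\gets w(K(B))$ for all
  $B\in\cP_{ab}$\;
  $Y\gets$ a $\rho$-approximate vertex cover of $(G_{ab},\Delta)$\;
  $K_{ab}\gets\bigcup_{B\in\cP_{ab}\setminus Y}K(B)$\;
}
\Return{$V\setminus K(V)$}\;
\end{algorithm}

If $a',b'\in B\in\cP_{ab}$, then $U_{a'b'}\subseteq B\subsetneq U_{ab}$. Thus
every set needed to evaluate $K(B)$ has already been computed.

\subsection{Correctness, Approximation Guarantee, and Running Time}

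The next two lemmas are the facts behind the exact dynamic programs
of~\cite{FPT95,Bry97}. We prove them in our notation.

\begin{lemma}
\label{lem:mast-glue}
Let $I$ be independent in $G_{ab}$, and let $K_B\subseteq B$ be an agreement
set for every $B\in I$. Then $K=\bigcup_{B\in I}K_B$ is an agreement set.
\end{lemma}

\begin{proof}
Assume $K\ne\emptyset$. It suffices to show that, for every $i$,
\[
\cH_i|K=\{K\}\cup\bigcup_{B\in I}\cH_i|K_B,
\]
because the right-hand side does not depend on $i$.

Each child of $L_i(a,b)$ meets at most one part in $I$. A cluster
$C\in\cH_i$ that meets $K$ either contains $L_i(a,b)$ or lies in one of its
children. In the first case $C\cap K=K$. In the second,
$C\cap K=C\cap K_B$ for some $B\in I$.

Conversely, $K=V\cap K$ belongs to $\cH_i|K$. Suppose that $C\in\cH_i$ meets
$K_B$, and let $D$ be the child of $L_i(a,b)$ containing $B$. By laminarity,
$C\cap D$ is a cluster of $\cH_i$. Its intersection with $K$ is $C\cap K_B$.
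\end{proof}

\begin{lemma}
\label{lem:mast-root}
Every agreement set $S$ with $|S|\ge2$ contains distinct leaves $a,b$ such
that $S\subseteq U_{ab}$ and the parts that meet $S$ are independent in
$G_{ab}$.
\end{lemma}

\begin{proof}
Let $\cH$ be the common restriction of the trees to $S$. Choose $a$ and $b$
in different children of $S$ in $\cH$. For every $i$, the set
$L_i(a,b)\cap S$ is a cluster of $\cH$ containing both, so it equals $S$.
Hence $S\subseteq U_{ab}$.

Suppose that $u,v\in S$ lie in the same child $C$ of $L_i(a,b)$ for some $i$.
Since $C$ omits $a$ or $b$, we have $C\cap S\ne S$. For each $j$, agreement
gives a cluster $C'\in\cH_j$ with $C'\cap S=C\cap S$. This cluster meets
$L_j(a,b)$ without containing it, so it lies in a child of $L_j(a,b)$. Thus
$u$ and $v$ share a child in every tree and belong to the same part. It
follows that $S$ cannot meet two adjacent parts.
\end{proof}

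\mastapprox*

\begin{proof}
Consider Algorithm~\ref{alg:mast}. The complement of a vertex cover is
independent. By Lemma~\ref{lem:mast-glue} and induction along the processing
order, every $K_{ab}$ is an agreement set. The output is therefore a
solution.

We claim that every closed set $D$ and every agreement set $S\subseteq D$
satisfy
\begin{equation}
\label{eq:mast}
w(D\setminus K(D))\le\rho\,w(D\setminus S).
\end{equation}
We use induction on $|D|$. If $|S|\le1$, the sets $K_{aa}$ ensure that
$w(K(D))\ge w(S)$, and the claim holds. Otherwise choose $a,b\in S$ by
Lemma~\ref{lem:mast-root}. Then $S\subseteq U_{ab}\subseteq D$.

Every part $B\in\cP_{ab}$ is closed and smaller than $D$. Applying the
induction hypothesis to the agreement set $S\cap B$ gives
$w(B\setminus K(B))\le\rho\,w(B\setminus S)$. The parts that miss $S$ form a
vertex cover $Y^\star$ of $G_{ab}$, so the cover $Y$ chosen for this pair
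satisfies $\Delta(Y)\le\rho\,\Delta(Y^\star)$.
Lemma~\ref{lem:compose-solutions} now gives
$w(U_{ab}\setminus K_{ab})\le\rho\,w(U_{ab}\setminus S)$. Since
$w(K(D))\ge w(K_{ab})$,
\[
w(D\setminus K(D))
\le w(D\setminus U_{ab})+w(U_{ab}\setminus K_{ab})
\le\rho\,w(D\setminus S).
\]
This proves~\eqref{eq:mast}. Taking $D=V$ and letting $S$ be the complement
of an optimum solution gives the approximation guarantee.

There are $\mathcal O(n^2)$ pairs. For one pair, a traversal of each tree
finds $L_i(a,b)$ and labels every leaf in it by its child, in
$\mathcal O(kn)$ total time. Comparing labels gives $\cP_{ab}$ and $G_{ab}$
in $\mathcal O(kn^2)$ time. With the weights $w(K_{a'b'})$ stored, finding
$K(B)$ for all parts takes $\mathcal O(\sum_B|B|^2)=\mathcal O(n^2)$ time.
There is one vertex-cover call, on at most $n$ vertices. The total time is
$\mathcal O(kn^4+n^2f(n))$.

Lemma~\ref{lem:pivot} handles unrooted trees. For the last assertion, use the
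linear-time $2$-approximation of Bar-Yehuda and Even~\cite{BE81} for weighted
\textsc{Vertex Cover}, for which $f(n)=\mathcal O(n^2)$.
\end{proof}

\appendix
\section*{Appendix}

\section{Reductions from Vertex Cover}
\label{app:hard}

The following reductions are of a standard kind (compare~\cite{GNBP09}). We
include them to cover every variant considered in this paper.

\begin{lemma}
Let $\rho\ge1$ be a constant. A polynomial-time $\rho$-approximation for
unweighted \textsc{CMAST} or \textsc{CMCT}, on rooted or on unrooted trees,
gives a polynomial-time $\rho$-approximation for unweighted
\textsc{Vertex Cover}. The same holds for the unweighted versions of both
problems in Corollary~\ref{cor:pp}.
\end{lemma}

\begin{proof}
Let $G$ be a graph with at least one edge. For each problem we build an
instance in which every vertex cover of $G$ is a solution, and every solution
can be converted into a vertex cover that is no larger. For a two-element set
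$e$ of leaves, let $T_e$ be the rooted tree whose only cluster besides $V$
and the singletons is $e$. Its unrooted version is obtained by forgetting the
root.

For \textsc{CMAST}, let $V$ consist of $V(G)$ and three new leaves. Take the
star on $V$ and the trees $T_e$ for $e\in E(G)$. Deleting a vertex cover
turns all these trees into stars. Conversely, let $X$ be a solution and
$S=V\setminus X$. If $|S|\le3$, then $V(G)$ is a vertex cover of size at most
$|X|$. If $|S|\ge4$, then $S$ contains no edge $e$, since $T_e|S$ would not
be a star. Hence $X\cap V(G)$ is a vertex cover.

For \textsc{CMCT}, obtain $G'$ by attaching a new pendant vertex $v'$ to each
$v\in V(G)$. Put $V=V(G')$ and take the trees $T_e$ for $e\in E(G')$. After
deleting a vertex cover of $G$, the remaining edges of $G'$ are pairwise
disjoint. The rooted restrictions therefore have a common refinement, and
forgetting its root gives one for the unrooted restrictions. Conversely, for
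every edge $uv$ of $G$, the restrictions of $T_{uv}$ and $T_{uu'}$ to
$\{u,u',v,v'\}$ have no common refinement, rooted or unrooted. Thus, for
every solution $X$, the set $\{v\in V(G):v\in X\text{ or }v'\in X\}$ is a
vertex cover of size at most $|X|$.

For the matrix problems, use the vertex--edge incidence matrix of $G'$.
Deleting a vertex cover of $G$ makes the column supports laminar. For every
edge $uv$ of $G$, the columns $uv$ and $uu'$ show all four patterns on the
rows $u,u',v,v'$. The same conversion therefore applies.
\end{proof}

\end{document}
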